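\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\C}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}
\title{Symmetry breaking and global nonradial branches\\ for Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the solutions of finite mass of
$$-\Delta u_1=2e^{u_1}+\mu e^{u_2},\qquad-\Delta u_2=\mu e^{u_1}+2e^{u_2}\qquad\text{in }\R^2.$$
For every $\mu\in(-2,\frac{1-\sqrt{13}}2)$ we find uncountably many nonequivalent nonradial solutions. Within $(-2,-1)$, these are exactly the values of $\mu$ for which a radial solution undergoes symmetry breaking. We also continue a branch of Battaglia, Gladiali and Grossi, with $n$-fold symmetry, up to $\mu=-2+\frac2n$, and show that this value is optimal for large $n$.
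\end{abstract}

\section{Introduction}
This paper is about nonradial solutions of
\begin{equation}\label{sys}
\begin{cases}-\Delta u_1=2e^{u_1}+\mu e^{u_2}&\text{in }\R^2\\
-\Delta u_2=\mu e^{u_1}+2e^{u_2}&\text{in }\R^2\\
e^{u_1},e^{u_2}\in L^1(\R^2).\end{cases}
\end{equation}
Here \emph{nonradial} means not radial about any point. Two solutions are \emph{equivalent} if they differ by an isometry, a scaling $u_i\mapsto u_i(c\,\cdot)+2\log c$ and possibly an exchange of the components.

For $\mu>0$ all solutions are radial \cite{ck,csw}, and for $\mu\le-2$ there are none \cite{pt}. We always assume $\mu\in(-2,0)$. The value $\mu=-1$ gives the Toda system, which has an explicit $8$-parameter family of solutions \cite{jw}. Radial solutions for other values were studied in \cite{ggw} and, with a singular source, in \cite{pt}.

The closest work to ours is that of Battaglia, Gladiali and Grossi \cite{bgg}. Put
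$$U_\mu(z)=\log\frac{64}{(2+\mu)(8+|z|^2)^2},\qquad\mu_n=-2+\frac8{n^2+n+2}.$$
Their main theorem gives, for $\frac n3<m\le n$, a branch of nonradial solutions with $m$-fold symmetry which bifurcates from $(U_\mu,U_\mu)$ at $\mu=\mu_n$ and satisfies the Rabinowitz alternative. The alternative does not say which values of $\mu$ are reached. As far as we know, nonradial solutions had therefore been obtained only in unspecified neighborhoods of the points $\mu_n$.

We obtain them on a whole explicit interval, which contains all the $\mu_n$ with $n\ge3$. Let
$$\mu_*=\frac{1-\sqrt{13}}2=-1.3027\ldots$$
We call a radial solution $u$ a \emph{symmetry breaking point} if there are nonradial solutions $u^k$, \emph{with the same $\mu$}, such that $(1+|z|)^{2+\delta}(e^{u_i^k}-e^{u_i})\to0$ uniformly for some $\delta>0$. The main result is the following.

\begin{theorem}\label{A}
For every $\mu\in(-2,\mu_*)$ system \eqref{sys} has uncountably many nonequivalent nonradial solutions. Moreover, for $\mu\in(-2,-1)$, a symmetry breaking point exists if and only if $\mu<\mu_*$.
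\end{theorem}

The second result describes the global behavior of the branch of \cite{bgg} with $m=n$.

\begin{theorem}\label{B}
Let $n\ge3$. The continuum which bifurcates from $(\mu_n,U_{\mu_n},U_{\mu_n})$ with $m=n$ contains, for every
$$\mu_n<\mu<-2+\frac2n,$$
a solution whose symmetry group is exactly the dihedral group of order $2n$, and which satisfies
$$\pa_\theta u_1<0<\pa_\theta u_2\quad\text{for }0<\theta<\frac\pi n,\qquad\int_{\R^2}e^{u_1}=\int_{\R^2}e^{u_2}=\frac{8\pi}{2+\mu}.$$
The continuum stays away from $\mu=-2$, and in $(-2,0)$ it can blow up only at $\mu=-2+\frac2n$.
\end{theorem}

For large $n$ no nonradial solution with $n$-fold symmetry, on this continuum or elsewhere, reaches that value.

\begin{theorem}\label{Cthm}
There is $m_0$ such that, for $m\ge m_0$, system \eqref{sys} has a nonradial solution invariant under the rotation by $\frac{2\pi}m$ if and only if $\mu<-2+\frac2m$. The ``if'' part holds for all $m\ge7$.
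\end{theorem}

\begin{corollary}\label{cor}
Let $M=\frac2{2+\mu}$. For $\mu<-\frac32$ there are at least $\max\{1,M-2\sqrt M-1\}$ nonradial solutions with $\int e^{u_1}=\int e^{u_2}=4\pi M$ whose rotation groups have different orders. For $\mu$ close to $-2$, the largest order of the rotation group of a nonradial solution is exactly $\lceil M\rceil-1$.
\end{corollary}

\begin{remark}
We expect that all solutions are radial for $\mu_*\le\mu<-1$, and that $m_0=3$. We prove neither. In that interval Theorem \ref{A} only excludes nonradial solutions close to radial ones, and our $m_0$ is not explicit.
\end{remark}

To prove Theorem \ref{A} we fix $\mu$ and use $\alpha=u_1(0)-u_2(0)$ as the bifurcation parameter along the radial solutions. At $\alpha=0$ the spectrum is known from \cite{ggw}. As $\alpha\to\infty$ the solution splits into a tower of scalar bubbles (compare the radial blow-up analysis in \cite{pt}), and the spectrum is explicit again. A change of index then breaks the symmetry, in the spirit of \cite{sw}. The number $\mu_*$ is the value at which the third bubble becomes degenerate in the second Fourier mode. To see that it is sharp we reduce the linearized system to one scalar equation, for which we construct barriers.

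For Theorem \ref{B} we propagate angular monotonicity along the continuum, an idea which goes back to Dancer \cite{dan}. The a priori bounds, and Theorem \ref{Cthm}, come from Bol's inequality and from the vanishing of the holomorphic stress tensor. The latter is a classical tool for the Toda system \cite{jw,lwy}. In the blow-up limit it becomes the Tkachenko equation of point vortex theory \cite{ly}.

Section \ref{s2} collects these tools. Section \ref{s3} treats the linearization at radial solutions, and Section \ref{s4} the solutions with dihedral or rotational symmetry. The theorems are proved in Section \ref{s5}. The Appendix determines the direction in which the branch of Theorem \ref{B} starts.

\section{Preliminaries and functional setting}\label{s2}
We identify $\R^2$ with $\mathbb C$ and write
$$s=-\mu\in(0,2),\qquad s_*=-\mu_*,\qquad A=\begin{pmatrix}2&-s\\-s&2\end{pmatrix},\qquad M_i=\frac1{4\pi}\int_{\R^2}e^{u_i}.$$
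Thus $s_*^2+s_*=3$ and $s_*<1.303$. We use two known results.

\begin{proposition}[{\cite[Section 2]{pt}}]\label{asy}
Let $u$ solve \eqref{sys} and let $(a_1,a_2)=A(M_1,M_2)$. Then $a_i>1$ and, as $r=|z|\to\infty$,
$$u_i=-2a_i\log r+O(1),\qquad r\pa_ru_i\to-2a_i,\qquad\pa_\theta u_i\to0.$$
Moreover $M_1^2+M_2^2-sM_1M_2=M_1+M_2$. In particular $M_1+M_2\le\frac4{2-s}$.
\end{proposition}

\begin{lemma}[Bol's inequality, \cite{ban,suz}]\label{bol}
Let $v\in C^2(\overline{B_r})$ satisfy $-\Delta v\le2e^v$ and put $a=\frac1{4\pi}\int_{B_r}e^v$. Then
$$\Big(\int_{\pa B_r}e^{v/2}\Big)^2\ge16\pi^2a(1-a),\qquad\text{and}\qquad e^{v(0)}\le\frac{4a}{r^2(1-a)}\quad\text{if }a<1.$$
\end{lemma}
The second estimate follows by integrating $r\,da/dr\ge2a(1-a)$, which is a consequence of the first. Since $\mu<0$, the lemma applies to both components of a solution.

Let $u$ be a solution invariant under the rotation by $\frac{2\pi}m$, $m\ge1$. On the cylinder $\C=\R\times(\R/2\pi\mathbb Z)$, with coordinate $\omega=t+i\theta$ and $\pa=\frac12(\pa_t-i\pa_\theta)$, define
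$$V_i(\omega)=u_i(e^{\omega/m})+\frac{2t}m-2\log m,\qquad d\nu_i=\frac{e^{V_i}}{4\pi}\,dt\,d\theta,\qquad x_i(\omega)=\int_\C\frac{d\nu_i(\omega')}{1-e^{\omega'-\omega}}.$$
Then $-\Delta V=A(e^{V_1},e^{V_2})$, $\nu_i(\C)=M_i/m$ and $\bar\pa x_i=e^{V_i}/4$.

\begin{lemma}
We have
\begin{gather}
\pa V_1=\frac1m-2x_1+sx_2,\qquad\pa V_2=\frac1m-2x_2+sx_1,\label{grad}\\
\pa(x_1+x_2)+x_1^2+x_2^2-sx_1x_2=\frac{x_1+x_2}m.\label{T}
\end{gather}
\end{lemma}
\begin{proof}
In each identity the two sides have the same $\bar\pa$-derivative; for \eqref{T} this follows from \eqref{grad}. By Proposition \ref{asy} and elliptic estimates their difference is bounded and tends to $0$ as $t\to-\infty$. It vanishes by Liouville's theorem.
\end{proof}

The next lemma is a version of the Brezis--Merle alternative \cite{bm}.

\begin{lemma}\label{comp}
Consider a sequence of such solutions with $s_k\to s\in(0,2]$, $1/m_k\to h\ge0$ and $\nu_i^k(\C)$ bounded. Pass to a subsequence along which $\nu_i^k\to\nu_i$ vaguely and a mass $c_i$ is lost at $t=-\infty$. Let $S_i$ be the set of atoms of $\nu_i$ and $S=S_1\cup S_2$. Along a further subsequence:
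\begin{itemize}
\item[(i)] Every atom has mass at least $1$, and $V_i^k$ is locally bounded above off $S_i$. On $\C\setminus S$ each $V_i^k$ converges locally uniformly, either to a finite limit or to $-\infty$.
\item[(ii)] $x_i^k\to x_i=c_i+\int(1-e^{\omega'-\omega})^{-1}d\nu_i(\omega')$ in $C^1_{\rm loc}(\C\setminus S)$, and \eqref{T} holds there with $h$ in place of $\frac1m$. The limits of $x_i$ at $t=-\infty$ and $t=+\infty$ are $c_i$ and $c_i+\nu_i(\C)$, and $\pa x_i\to0$ at both ends.
\item[(iii)] If both $V_i^k\to-\infty$, the masses $a_i=\nu_i(\{p\})$ at any $p\in S$ satisfy $a_1^2+a_2^2-sa_1a_2=a_1+a_2$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{bol}, $V_i^k$ is bounded above near every point of $\nu_i$-mass less than $1$, so such a point is not an atom. Hence $x_i^k$ and, by \eqref{grad}, $\nabla V_i^k$ are locally bounded off the finite set $S$. Elliptic estimates give (i) and the convergence in (ii). By Lemma \ref{bol} again the density of $\nu_i$ tends to $0$ at both ends, which gives the limits of $x_i$ and then those of $\pa x_i$. In case (iii) the $x_i$ are meromorphic, and we compare the double poles in \eqref{T}.
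\end{proof}

We turn to radial solutions. For $\alpha\in\R$ let $u^\alpha$ be the radial solution of the differential equations in \eqref{sys} with $u^\alpha(0)=(0,-\alpha)$. Take $m=1$. Then $x=x_1$ and $y=x_2$ are the integrals of $e^{u_i^\alpha}/4\pi$ over the disc of radius $e^t$. \emph{A prime on a function of $t$ denotes $\frac12\frac d{dt}$.} With $X=e^{V_1}/4$ and $Y=e^{V_2}/4$ the equations read
\begin{equation}\label{ode}
x'=X,\quad y'=Y,\quad X'=e_1X,\quad Y'=e_2Y,\qquad e_1=1-2x+sy,\quad e_2=1-2y+sx.
\end{equation}
We put $\sigma=x+y$. One integration gives
$$Z:=\sigma'=X+Y=x+y-x^2-y^2+sxy.$$
So $(x,y)$ stays inside an ellipse, and $u^\alpha$ is global and solves \eqref{sys}. Every radial solution is equivalent to some $u^\alpha$ with $\alpha\ge0$.

At the endpoint $(M_1,M_2)$ both components of $\nabla_{x,y}Z=(e_1,e_2)$ are negative, by Proposition \ref{asy}. Since $Z$ is concave and $x,y$ increase, a trajectory which comes close to this point stays close to it. Let $\mathcal Y_\delta$ be the space of continuous maps $\R^2\to\R^2$ with finite norm $\sup(1+|z|)^{2+\delta}|\varphi|$. It follows that, on a compact interval of $\alpha$ and for small $\delta>0$, the pair $E^\alpha=(e^{u_1^\alpha},e^{u^\alpha_2})$ depends continuously on $\alpha$ in $\mathcal Y_{2\delta}$. Define, componentwise,
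$$\mathcal G\varphi(z)=-\frac1{2\pi}\int_{\R^2}\log\frac{|z-z'|}{|z'|}\,A\varphi(z')\,dz',\qquad F_\alpha(\varphi)=E^\alpha\big(e^{\mathcal G\varphi}-1\big).$$
We have $|\mathcal G\varphi|\le C\|\varphi\|\log(2+|z|)$ and $|\nabla\mathcal G\varphi|\le C\|\varphi\|$. Hence $F_\alpha$ is a continuous family of smooth compact maps from a small ball of $\mathcal Y_\delta$ into $\mathcal Y_\delta$. By Proposition \ref{asy} and Liouville's theorem, its fixed points correspond exactly to the solutions $u=u^\alpha+\mathcal G\varphi$ of \eqref{sys} with $e^u=E^\alpha+\varphi$ and $u(0)=(0,-\alpha)$.

\section{The linearized operator}\label{s3}
The operator $DF_\alpha(0)=E^\alpha\mathcal G$ commutes with rotations. On radial functions it is a Volterra operator and has no nonzero eigenvalue. In the Fourier mode $k\ge1$, a generalized eigenfunction with nonzero eigenvalue has the form $E^\alpha\psi(t)\cos k\theta$ (or the same with a sine), where $\psi,\psi'=O(e^{-k|t|})$. The substitution $\psi\mapsto e^{V/2}\psi$ identifies these with the eigenfunctions of the compact symmetric operator
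$$B_k(\alpha)=e^{V/2}A\,(k^2-\pa_t^2)^{-1}e^{V/2}\quad\text{on }L^2(\R,\R^2),\qquad e^{V/2}=\operatorname{diag}(e^{V_1/2},e^{V_2/2}).$$
Let $N_k(\alpha)$ be the number of its eigenvalues larger than $1$. Let $\mathcal Y_\delta^k\subset\mathcal Y_\delta$ consist of the functions which are even and $\frac{2\pi}k$-periodic in $\theta$. If no $B_{jk}(\alpha)$, $j\ge1$, has the eigenvalue $1$, the Leray--Schauder index of the fixed point $0$ in $\mathcal Y^k_\delta$ is
\begin{equation}\label{ind}
i_k(\alpha)=(-1)^{\sum_{j\ge1}N_{jk}(\alpha)}.
\end{equation}

Recall that for real $k>0$ the eigenvalues of $-f_{tt}+k^2f=\Lambda\sech^2(t)f$ are $\Lambda=(k+l)(k+l+1)$, $l=0,1,\dots$ For $\alpha=0$ we have $e^{V_i}=\frac2{2+\mu}\sech^2t$ up to a translation. So the eigenvalues of $B_k(0)$ are
\begin{equation}\label{sp0}
\frac2{l(l+1)}\quad\text{and}\quad\frac\lambda{l(l+1)},\qquad l\ge k,\qquad\text{where }\lambda=2\,\frac{2-\mu}{2+\mu}.
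\end{equation}
Note that $\lambda$ decreases in $\mu$ and equals $n(n+1)$ at $\mu_n$.

To describe the limit $\alpha\to\infty$, let $\gamma_0=-1$, $\gamma_1=1$ and $\gamma_{j+1}=s\gamma_j-\gamma_{j-1}$. If $s=2\cos\beta$, then
\begin{equation}\label{gam}
\gamma_j=\frac{\sin((j-\frac12)\beta)}{\sin(\beta/2)}\le\frac2{\sqrt{2-s}}.
\end{equation}
Let $L$ be the first index $j\ge1$ with $\gamma_{j+1}\le0$.

\begin{lemma}\label{tower}
If $k\notin\{\gamma_1,\dots,\gamma_L\}$ and $\alpha$ is large, then $1$ is not an eigenvalue of $B_k(\alpha)$ and
$$N_k(\alpha)=\#\{1\le j\le L:\gamma_j>k\}.$$
\end{lemma}
\begin{proof}
Parametrize the trajectories by $\sigma$. Since $dX=e_1dx$ and $dY=e_2dy$, the functions $x,y,X,Y$ are uniformly Lipschitz. Consider any limit curve as $\alpha\to\infty$. It satisfies the same two relations, with $X,Y\ge0$, and it ends at a point where $Z=0$ and $e_1,e_2\le0$. Where $Z>0$ it solves \eqref{ode}, divided by $Z$. By continuous dependence on $e^{-\alpha}$, it starts with the segment from $(0,0)$ to $(1,0)$. At $(1,0)$ we have $Z=0$ and $(e_1,e_2)=(-\gamma_1,\gamma_2)$.

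Suppose that it has reached a point with $Z=0$ and $(e_1,e_2)=(-\gamma_j,\gamma_{j+1})$, $j\le L$. Since $X=0$ and $e_1<0$ there, $x$ stays constant for a while. If $\gamma_{j+1}\le0$, then $y$ cannot increase either, and the curve ends. If $\gamma_{j+1}>0$, the curve cannot end, so it enters $\{Z>0\}$ vertically. Then $X$ remains $0$ until the curve meets the ellipse again. This happens after a length $\gamma_{j+1}$, at a point where $(e_1,e_2)=(\gamma_{j+2},-\gamma_{j+1})$. The argument now repeats with the components exchanged.

Thus the limit consists of $L$ chords, alternately horizontal and vertical, of lengths $\gamma_1,\dots,\gamma_L$. On each of them \eqref{ode} is a logistic equation, and near the corners $Z$ is small. Hence there are $t_j=t_j(\alpha)$ with $t_{j+1}-t_j\to\infty$ such that, uniformly on $\R$,
$$e^{V_i/2}-\sum_{j\equiv i\ (\mathrm{mod}\ 2)}b_j(t-t_j)\to0,\qquad b_j(t)=\gamma_j\sech(\gamma_jt).$$
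The kernel of $(k^2-\pa_t^2)^{-1}$ decays exponentially. Truncating the $b_j$, we see that the positive eigenvalues of $B_k(\alpha)$ converge, with multiplicity, to those of $\bigoplus_j2b_j(k^2-\pa_t^2)^{-1}b_j$. These are $2(k/\gamma_j+l)^{-1}(k/\gamma_j+l+1)^{-1}$, $l\ge0$, and the claim follows.
\end{proof}

In the rest of this section $1<s\le s_*$ and $\alpha\ge0$. We regard $y$ also as an increasing function of $x$ and introduce its mean $\varrho=\frac1x\int_0^xy\,dx$, which is increasing too. From $(X+x^2-x)'=syX$ we get
\begin{equation}\label{rho}
X=x(1-x+s\varrho),\qquad Y=y(1-y+sx)-sx\varrho.
\end{equation}
The cubic expressions in the next proof deform a first integral of the Toda system; compare \cite{lwy,pt}.

\begin{lemma}\label{apr}
We have $2\varrho\le y\le sx$ as long as $x\le1$. If $\alpha>0$, then $M_1\ne M_2$.
\end{lemma}
\begin{proof}
For $\alpha=0$ we have $y=x=2\varrho$. Let $\alpha>0$ and put
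$$d=x-y,\qquad Z_0=\sigma-\tfrac{2-s}4\sigma^2=Z+\tfrac{2+s}4d^2,\qquad g=\tfrac{dZ_0}{d\sigma},\qquad\widetilde Z=\tfrac13(2Z_0+Z)\in[\tfrac23Z_0,Z_0].$$
Define $G(\sigma)$ by $G_{\sigma\sigma}=d$ and $G(0)=G_\sigma(0)=0$. Differentiating with respect to $\sigma$ one verifies in turn
\begin{equation}\label{G}
sG_\sigma=gd-X+Y,\qquad\mathcal LG:=\widetilde ZG_{\sigma\sigma}-2gG_\sigma+2(s-1)G=0.
\end{equation}
On the other hand
$$\mathcal L(Z_0^3)=6g^2Z_0(\widetilde Z-Z_0)-\tfrac32(2-s)\widetilde ZZ_0^2+2(s-1)Z_0^3\le(3s-4)Z_0^3<0.$$
The function $f=G/Z_0^3$ is smooth and positive at $\sigma=0$. Let $\varpi>0$ satisfy $(\log\varpi)_\sigma=(6-2Z_0/\widetilde Z)g/Z_0$. Since $6-2Z_0/\widetilde Z\ge3$, we have $\varpi=O(Z_0^3)$. By the last two displays $(\varpi f_\sigma)_\sigma$ has the sign of $f$. Therefore $f>0$, and $\varpi f_\sigma$ is positive and increasing. In particular
\begin{equation}\label{Gpos}
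G_\sigma>0\qquad\text{for }0<\sigma<\tfrac2{2-s}.
\end{equation}
If $M_1=M_2$, then $Z_0$ has a simple zero at the endpoint, where $d$, $G_\sigma$ and $G$ vanish by \eqref{G}. As $|d_\sigma|\le1$, we get $G=O(Z_0^3)$, $G_\sigma=O(Z_0^2)$ and $\varpi f_\sigma\to0$, a contradiction.

Next, \eqref{ode} and \eqref{rho} give
$$\big[yX+x\varrho\,((2-s)x-(s-1)y-2)\big]'=(1-s)x\varrho\,(2X+Y)\le0.$$
So the bracket is nonpositive, which means $(y-2\varrho)(1-x)\le\varrho(sx-y)$. Hence $y\ge2\varrho$ and $x\le1$ imply $y\le sx$.

Initially $(\log(Y/X))'=(2+s)d>0$, so $y$ is strictly convex in $x$ and $y>2\varrho$. Suppose that equality first occurs at some $x\le1$. There
$$0\ge[x(y-2\varrho)]'=xY-yX=(1+\tfrac s2)xyd,$$
and \eqref{rho}, \eqref{G} give $G_\sigma=\sigma d/2\le0$. But $\sigma\le1+s<\frac2{2-s}$, contradicting \eqref{Gpos}.
\end{proof}

The threshold $s_*$ enters through the following lemma. We write
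$$T=1+(2+s)x,\qquad\kappa=3-s-s^2\ge0.$$

\begin{lemma}\label{ric}
Let $R$ solve
\begin{equation}\label{R}
R'=-(s-1)-s\sigma R-(x+Ty)R^2,\qquad R=\frac1\sigma+O(1)\quad\text{as }t\to-\infty.
\end{equation}
Then $R$ exists on all of $\R$, and $R\ge-s/T$ where $x\ge1$.
\end{lemma}
\begin{proof}
$R$ can only blow up to $-\infty$, so it suffices to construct subsolutions.

\textbf{Step 1: $x\le1$.} Take $\underline R=\Gamma/H$, where $\Gamma=1-sx-\varrho$ and $H=x+2T\varrho$. With $\ell=1-x+s\varrho$ we have $H'=\ell(x-2\varrho+2Ty)$ and $\Gamma'=-\ell(sx+y-\varrho)$. Expanding,
\begin{multline*}
H'\Gamma-H\Gamma'-(s-1)H^2-s\sigma H\Gamma-(x+Ty)\Gamma^2
=(y-2\varrho)\,c+\varrho\,(c_0+c_1\varrho+c_2\varrho^2),
\end{multline*}
where
\begin{align*}
c&=(1-x)^2(1+3x)+\kappa(s-1)x^3+2\varrho\big[(1-x)(T+x)+\kappa x^2\big]+(2s-1)T\varrho^2,\\
c_0&=x\big[8-s-s(2s+9)x+2s(s+2)x^2\big],\\
c_1&=8-6s+(19-6s-4s^2)x+(20-2s-10s^2-2s^3)x^2,\\
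c_2&=2(2s-1)+2(s-1)(2+s)x.
\end{align*}
Clearly $c,c_2\ge0$. The quadratic in $c_0$ has discriminant $s(4s^3+44s^2+33s-128)$, which is negative for $s\le1.303$. The coefficients of $c_1$ decrease in $s$, so $c_1\ge4.3x-4.1x^2\ge0$. By Lemma \ref{apr}, $\underline R$ is a subsolution.

The difference $D=R-\underline R$ is bounded near $t=-\infty$, because $2\varrho=y+O(\sigma^2)$. It satisfies $D'\ge-[s\sigma+(x+Ty)(R+\underline R)]D$, and the bracket tends to $2$ as $t\to-\infty$. Hence $D\ge0$ as long as $x\le1$.

\textbf{Step 2: $x\ge1$.} Let $r$ be the value of $X=s\varrho$ at $x=1$. By Lemma \ref{apr}, $r\le s^2/2<1$. Put
$$W_0=(2-s)x-\frac{3s-2}{2+s},\qquad W=W_0+\frac{(1+r-x)_+}{4s},\qquad Q=\frac Ts+\frac XW.$$
For our values of $s$ we have $W_0(1)=\frac{6-3s-s^2}{2+s}\ge\frac{s-1}4$ and $(2s-1)(3+s)\ge4s^2$. So at $x=1$
$$-\frac H\Gamma-\frac Ts=\frac{\kappa+(2s-1)(3+s)\varrho}{s(s-1+\varrho)}\ge\frac{4X}{s-1+\varrho}\ge\frac XW,$$
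and by Step 1, $R\ge-1/Q$ there. The Lipschitz function $-1/Q$ is a subsolution of \eqref{R} if the following expression is nonnegative:
\begin{multline*}
-Q'-(s-1)Q^2+s\sigma Q-x-Ty\\
=\Big[(2+s)x^2-\frac{s-1}{s^2}T^2\Big]+\frac X{W^2}\Big[X(W_x-s+1)-\frac{2+s}sW(W-W_0)\Big].
\end{multline*}
Since $T\le(3+s)x$, the first bracket is at least $3\kappa x^2/s^2$. For $x>1+r$ the second one equals $(3-2s)X>0$. For $1\le x<1+r$ we have $W_x-s+1=3-2s-\frac1{4s}>0$, and $X\ge x(1+r-x)=4sx(W-W_0)$ by \eqref{rho}. So it is enough that
$$(12s-8s^2-1)\,x\ge\frac{2+s}s\Big(W_0+\frac{2-x}{4s}\Big)\qquad\text{for }1\le x\le2.$$
Both sides are affine in $x$. At $x=1$ and $x=2$ the inequality reads
$$12s-8s^2-1\ge\frac{6-3s-s^2}s+\frac{2+s}{4s^2},\qquad12s-8s^2-1\ge\frac{10-3s-2s^2}{2s}.$$
The left side is concave in $s$ and the right sides are convex. At $s=1$ the three values are $3$, $2.75$ and $2.5$. At $s=1.303$ the left side exceeds $1.05$, while the right sides are less than $0.79$ and $1.04$. Hence $R\ge-1/Q\ge-s/T$.
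\end{proof}

\begin{proposition}\label{nondeg}
If $1<s\le s_*$ and $\alpha\ge0$, the kernel of $I-DF_\alpha(0)$ consists of the functions $E^\alpha\,(v\cdot\nabla u^\alpha)$, $v\in\R^2$.
\end{proposition}
\begin{proof}
We must find, for $k\ge1$, the solutions $\psi=O(e^{-k|t|})$ of
$$\psi''-\tfrac{k^2}4\psi=-A(X\psi_1,Y\psi_2).$$

\textbf{Step 1: $k=1$.} For $\alpha=0$ use \eqref{sp0}, noting that $6<\lambda<12$. Let $\alpha>0$. The solutions bounded at $-\infty$ form a two-dimensional space. It contains the translation mode $e^{-t}(e_1-1,e_2-1)$ and also $e^t(e_1+1,e_2+1)$. The latter is unbounded at $+\infty$ because $M_1\neq M_2$. So only the translation mode remains.

\textbf{Step 2: a scalar equation for $k\ge2$.} Suppose $\psi\not\equiv0$ and put $\xi=-A^{-1}(\psi'+\frac k2\psi)$, so that $\xi'-\frac k2\xi=(X\psi_1,Y\psi_2)$. Let
$$\eta_i=\xi_i'+(\tfrac k2-e_i)\xi_i,\qquad D=X\xi_2-Y\xi_1.$$
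Using \eqref{ode} we find
$$\eta_1'-\tfrac k2\eta_1=sD=-(\eta_2'-\tfrac k2\eta_2),\qquad D'=(e_1+e_2-\tfrac k2)D+X\eta_2-Y\eta_1.$$
Thus $\eta_1+\eta_2$ is a bounded multiple of $e^{kt}$, hence zero. The function $\eta=e^{-kt}\eta_1$ then satisfies
\begin{equation}\label{eta}
\eta''+\big(k-2+(2-s)\sigma\big)\eta'+sZ\eta=0.
\end{equation}
Moreover $\eta'=se^{-kt}D=O(e^{2t})$ at $-\infty$, and $\eta,\eta'\to0$ at $+\infty$.

If $\eta(-\infty)=0$, Gronwall's lemma gives $\eta\equiv0$. Then $\xi_i$ is a multiple of $e^{V_i-kt}$ which vanishes at $-\infty$, so $\xi=0$ and $\psi=0$. We may therefore assume $\eta(-\infty)=1$. The function
$$\chi=\eta'+\big(k-2+(2-s)\sigma\big)\eta\qquad\text{satisfies}\qquad\chi'=2(1-s)Z\eta,\quad\chi(+\infty)=0.$$
As $Z$ is integrable, we reach a contradiction once we show that
\begin{equation}\label{goal}
\chi\ne0\quad\text{and}\quad|\eta|\le C|\chi|\qquad\text{for large }t.
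\end{equation}

\textbf{Step 3: $k\ge3$.} Put $a=k-2+(2-\frac32s)\sigma\ge1$ and $w=\eta'+\frac s2\sigma\eta$. Then $w(-\infty)=0$ and
$$w'=-aw+\tfrac s2(a\sigma-Z)\eta.$$
Since $Z\le\sigma$, we have $w\ge0$ as long as $\eta>0$, and $w\ge0$ prevents $\eta$ from vanishing. So $\chi=w+a\eta\ge\eta>0$ on $\R$, and \eqref{goal} holds.

\textbf{Step 4: $k=2$.} Define $\Phi$ by $\eta'=-\sigma\eta-(s-1)\Phi$. Since $Z+\sigma^2=x+Ty$, equation \eqref{eta} becomes $\Phi'=(s-1)\sigma\Phi+(x+Ty)\eta$. In particular $\Phi=\sigma+O(\sigma^2)$ at $-\infty$, and $R=\eta/\Phi$ satisfies \eqref{R}. By Lemma \ref{ric}, $\Phi$ never vanishes.

Proposition \ref{asy} gives $M_1>\frac1{2-s}>1$, so $R\ge-s/T$ for large $t$. Also $T-s\sigma=2-e_1>2$ for large $t$. Hence $1+\sigma R\ge c(1+|R|)$ with $c>0$. Since $\chi=(1-s)\Phi(1+\sigma R)$, this proves \eqref{goal}.
\end{proof}

\section{The role of symmetries}\label{s4}
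Fix $n\ge3$. As in \cite{bgg}, identify the plane with $\Sp$ minus a pole, with longitude $\theta$ and height $\zeta=\frac{8-|z|^2}{8+|z|^2}$. Let $\mathcal X$ be the space of $f\in C^1(\Sp)$ which are even in $\zeta$, and even and $\frac{2\pi}n$-periodic in $\theta$. Write $\hat f(\theta,\zeta)=f(\theta+\frac\pi n,\zeta)$. The pair $(U_\mu+f,U_\mu+\hat f)$ solves \eqref{sys} if
\begin{equation}\label{sph}
-\Delta_{\Sp}f=\frac2{2+\mu}\big(2e^f+\mu e^{\hat f}\big)-2.
\end{equation}
Integration gives $\int_{\Sp}e^f=4\pi$, that is $M_1=M_2=\frac2{2+\mu}$.

In the variables $f\pm\hat f$ this is the problem of \cite{bgg} with $m=n$. It is shown there that the kernel of its linearization at $(\mu_n,0)$ is spanned by $\Theta=c_n(1-\zeta^2)^{n/2}\cos n\theta$, and that the theorems of \cite{cr,rab} apply. Let $\Sigma$ be the closure in $(-2,0)\times\mathcal X$ of the solutions with $f\ne0$, and let $\Sigma_n$ be its component through $(\mu_n,0)$. This is the continuum of Theorem \ref{B}. By the Rabinowitz alternative, either $\Sigma_n$ is not compact or it contains a point $(\mu,0)$ with $\mu\neq\mu_n$.

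We call a solution \emph{monotone} if $\pa_\theta f<0$ in the lune $\Omega=\{0<\theta<\frac\pi n\}$.

\begin{lemma}\label{mono}
At every point of $\Sigma_n\setminus\{(\mu_n,0)\}$ either $f$ or $\hat f$ is monotone. In particular $\Sigma_n$ is not compact.
\end{lemma}
\begin{proof}
The function $\psi=-\pa_\theta f$ vanishes on $\pa\Omega$ and satisfies
\begin{equation}\label{coop}
-\Delta_{\Sp}\psi=\frac2{2-s}\big(2e^f\psi+se^{\hat f}\psi^*\big),\qquad\psi^*(\theta,\zeta)=\psi(\tfrac\pi n-\theta,\zeta).
\end{equation}
If $\psi\ge0$ in $\Omega$, then $\psi>0$ or $\psi\equiv0$. In the second case $f=\hat f$, and the classification in \cite{cl} together with the symmetries gives $f=0$.

Let $\mathcal P$ consist of $(\mu_n,0)$ and of the solutions with $f$ or $\hat f$ monotone. We show that $\mathcal P$ is closed and open in $\Sigma$. Take nontrivial solutions $(\mu^k,f^k)\to(\mu,f)$. Along a subsequence $f^k/\|f^k\|\to g\ne0$ in $C^1$. If $f=0$, then $g$ solves the linearized equation. In that case $g+\hat g\in\mathcal X$ is a spherical harmonic of degree one, hence zero. So $g$ depends on $\theta$ and $-\Delta_{\Sp}g=\lambda g$.

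Suppose that the $f^k$ are monotone. If $f\ne0$, then $f$ is monotone by the first paragraph. If $f=0$, then $-\pa_\theta g$ is a nonnegative Dirichlet eigenfunction of $\Omega$, so $\lambda=n(n+1)$ and $\mu=\mu_n$. Thus $\mathcal P$ is closed.

Suppose instead that $(\mu,f)\in\mathcal P$. Replacing $f^k$ by $\hat f^k$ if necessary, we have $\pa_\theta g<0$ in $\Omega$. So the measure of $\{\psi^k<0\}\cap\Omega$ tends to zero. Testing \eqref{coop} with the negative part gives $\int_\Omega|\nabla\psi^k_-|^2\le C\int_\Omega(\psi_-^k)^2$. By the Sobolev inequality $\psi^k_-=0$ for large $k$, and $f^k$ is monotone. Thus $\mathcal P$ is open.
\end{proof}

We transfer a monotone solution to $\C$, with $m=n$. After a translation in $t$, the function $V_1$ is even in $t$ and in $\theta$ and decreases in $\theta\in(0,\pi)$. Moreover
$$V_2(\omega)=V_1(\omega+i\pi),\qquad\nu_1(\C)=\nu_2(\C)=N:=\frac2{n(2-s)}.$$

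\begin{lemma}\label{left}
Monotone solutions satisfy $N\le Cn$ with an absolute constant $C$. Hence $2+\mu\ge c/n^2$.
\end{lemma}
\begin{proof}
In the strip $0<\theta<\pi$ the function $\psi=-\pa_\theta V_1$ is positive and $-\Delta\psi\ge2e^{V_1}\psi$. Hence $2\int e^{V_1}\varphi^2\le\int|\nabla\varphi|^2$ for $\varphi$ compactly supported in the strip. A logarithmic cutoff gives an absolute $r>0$ such that $\nu_1(B_r(t+\frac{i\pi}4))\le\frac12$ for all $t$. By Lemma \ref{bol} and monotonicity,
\begin{equation}\label{bd}
e^{V_1}\le C\quad\text{for }\tfrac\pi4\le|\theta|\le\pi,\qquad e^{V_2}\le C\quad\text{for }|\theta|\le\tfrac{3\pi}4.
\end{equation}
Put $J=\int e^{-|t|}d\nu_1$ and
$$w=x_1+x_2-N=\frac12\int\coth\frac{\omega-\omega'}2\,d(\nu_1+\nu_2)(\omega'),\qquad d=x_1-x_2=\int\frac{d\nu_1(\omega')}{\sinh(\omega-\omega')}.$$
Then \eqref{grad} and \eqref{T} become
$$\pa V_{1,2}=-\tfrac{2-s}2w\mp\tfrac{2+s}2d,\qquad\pa w+\tfrac{2-s}4w^2+\tfrac{2+s}4d^2=\tfrac N{2n}.$$
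Let $\omega_0=\frac{i\pi}2$. By evenness in $t$, both $w(\omega_0)$ and $d(\omega_0)$ are purely imaginary. Therefore
\begin{equation}\label{key}
\tfrac N{2n}+\tfrac12|d(\omega_0)|^2\le|\pa w(\omega_0)|.
\end{equation}

In $B_{1/2}(\omega_0)$, \eqref{bd} gives $|d|\le C(1+J)$ and $(2-s)|w|\le C(2-s)(1+N)\le C$. So the $C^1$ norms of $e^{V_i}$ in this disc are at most $C(1+J)$. Splitting the integral which defines $w$ by a cutoff, we get $|\pa w(\omega_0)|\le C(1+J)$.

Finally, for $|\theta|<\frac\pi2$ we have $V_1\ge V_2$ and $\operatorname{Re}\frac1{\cosh\omega}\ge\frac{\cos\theta}{\cosh t}$. Using \eqref{bd} once more,
$$|d(\omega_0)|=\int_{|\theta|<\pi/2}\operatorname{Re}\frac1{\cosh\omega}\,d(\nu_1-\nu_2)\ge c\int_{|\theta|<\pi/4}e^{-|t|}d(\nu_1-\nu_2)\ge cJ-C.$$
So the right side of \eqref{key} is at most $C(1+|d(\omega_0)|)$, and $N/n\le C$.
\end{proof}

\begin{lemma}\label{blow}
Let $(\mu^k,f^k)$ be monotone solutions with $\mu^k\to\mu\in(-2,0)$. If $\mu\ne-2+\frac2n$, then $(f^k)$ is precompact in $\mathcal X$.
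\end{lemma}
\begin{proof}
Apply Lemma \ref{comp}. By symmetry each component loses the same mass $c\le N/2$ at each end. Letting $t\to-\infty$ in \eqref{T} gives $c^2=Nc$, so $c=0$. By Lemma \ref{bol}, applied to $u_1^k$ near the origin, $f^k$ is bounded above near the poles. If $S=\emptyset$, it is bounded above on $\Sp$, and compactness follows from \eqref{sph} and $\int e^{f^k}=4\pi$.

Suppose $S\neq\emptyset$. By monotonicity $S_1\subset\{\theta=0\}$, and $S_2=S_1+i\pi$. Near $p\in S_1$ the measure $\nu_2$ has bounded density, while $\nu_1\ge\delta_p$. By \eqref{grad}, a finite limit of $V_1^k$ would satisfy $V_1\ge-4\log|\omega-p|-C$, and $e^{V_1}$ would not be integrable. So both $V_i^k\to-\infty$. By Lemma \ref{comp}(iii), $\nu_1$ is a sum of unit masses at real points $t_1<\dots<t_N$, and
$$x_1=\frac N2+\frac12\sum_j\coth\frac{\omega-t_j}2,\qquad x_2=\frac N2+\frac12\sum_j\tanh\frac{\omega-t_j}2.$$
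Taking the residue of \eqref{T} at $t_N$ we obtain
$$\sum_{j<N}\Big(\coth\frac{t_N-t_j}2-\frac s2\tanh\frac{t_N-t_j}2\Big)=0.$$
Every term is positive. Hence $N=1$, that is $\mu=-2+\frac2n$.
\end{proof}

The last result of this section needs neither monotonicity nor reflection symmetries.

\begin{proposition}\label{mass}
There is $m_0$ such that, for $m\ge m_0$ and $\mu\in(-2,0)$, every nonradial solution invariant under the rotation by $\frac{2\pi}m$ satisfies $M_1+M_2>2m$.
\end{proposition}
\begin{proof}
Otherwise there are nonradial solutions with $m_k\to\infty$ and $\nu_1^k(\C)+\nu_2^k(\C)\le2$.

\textbf{Step 1: the limit is not zero.} Let $\psi=\pa_\theta V^k$ and $I(t)=\int_0^{2\pi}|\psi|^2d\theta$. Wirtinger's inequality and $\|A\|\le4$ give
$$\tfrac12I_{tt}\ge\big(1-4\max_i\sup e^{V_i^k}\big)I.$$
Since $I\not\equiv0$ and $I(\pm\infty)=0$, one of the $e^{V_i^k}$ exceeds $\frac14$ somewhere. After a translation it does so at $\omega=0$, and Lemma \ref{bol} gives $(\nu_1^k+\nu^k_2)(B_1)\ge\frac1{17}$. Hence $M_1+M_2\to\infty$, and $s_k\to2$ by Proposition \ref{asy}. Lemma \ref{comp} yields a limit with $\nu_1+\nu_2\ne0$ and
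$$\pa(x_1+x_2)+(x_1-x_2)^2=0.$$
So $x_1-x_2\to0$ at both ends, and $\nu_1(\C)=\nu_2(\C)\in(0,1]$.

\textbf{Step 2: the limit consists of two atoms.} By \eqref{grad}, $\nabla(V_1^k+V_2^k)\to0$ off $S$. If both limits $V_i$ were finite, their sum would be constant and the total mass infinite. Suppose that only one is finite, say $V_1$. Then $V_1$ is superharmonic for large $t$, and $\pa V_1=2(x_2-x_1)\to0$. So its mean over circles is eventually nondecreasing, and again the mass is infinite. Thus both $V_i^k\to-\infty$. By Lemma \ref{comp}(i) and (iii), $\nu_i=\delta_{p_i}$ with $p_1\neq p_2$.

\textbf{Step 3: the masses are too large.} Let $D$ be a small closed disc centered at $p_1$, not containing $p_2$, and let $\e_k=\max_{\pa D}e^{V_1^k}$. Since $\nu_1^k(D)\to1$, Lemma \ref{bol} gives $\nu_1^k(D)\ge1-C\e_k$.

The limit $2(x_2-x_1)$ of $\pa V_1^k$ decays exponentially at both ends. So $V_1^k-\log\e_k$ converges, locally uniformly off $S$, to a function which is bounded for large $|t|$. By Fatou's lemma $\nu_1^k(\C\setminus D)/\e_k\to\infty$. Therefore $\nu_1^k(\C)>1$ for large $k$. The same holds for $\nu_2^k$, a contradiction.
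\end{proof}

\section{Proof of the main theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Step 1: $i_n(0)=-1$ if $n\ge3$ and $\mu_{n+1}<\mu\le\mu_n$.} For $\mu<\mu_n$ this follows from \eqref{ind} and \eqref{sp0}. At $\mu=\mu_n$ a simple eigenvalue of $DF_0(0)$ on $\mathcal Y^n_\delta$ crosses $1$ with nonzero speed. By \cite{cr}, the nonzero fixed points of $F_0$ near $(\mu_n,0)$ form a single curve. The solutions on the local branch of \eqref{sph} have $u_1(0)=u_2(0)$, so after a scaling they make up this curve. By Lemma \ref{dir} they have $\mu>\mu_n$. Hence, for $\mu\le\mu_n$ close to $\mu_n$, zero is the only fixed point in a fixed small ball. By homotopy invariance its index is $-1$ also at $\mu=\mu_n$.

\textbf{Step 2: if $s>s_*$, there is $k\ge2$ with $i_k(0)\ne i_k(\alpha)$ for large $\alpha$.} We use \eqref{ind}, \eqref{sp0} and Lemma \ref{tower}. Only finitely many modes matter, since $\|B_k(\alpha)\|\le C/k^2$ uniformly in $\alpha$. The sequence $\gamma_1,\dots,\gamma_L$ is concave, and
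$$\gamma_2=s+1,\quad\gamma_3=s^2+s-1,\quad\gamma_4=s^3+s^2-2s-1,\quad\gamma_5=s^4+s^3-3s^2-2s+1.$$
Recall that $\mu_3=-\frac{10}7$ and $\mu_4=-\frac{18}{11}$.
\begin{itemize}
\item If $s_*<s<\frac{10}7$, take $k=2$. Then $\sum_jN_{2j}(0)=1$. Since $\gamma_2,\gamma_3\in(2,3)$ and $\gamma_4<2$, the sum is $2$ for large $\alpha$.
\item If $\frac{10}7\le s\le\frac{31}{20}$, take $k=3$. Then $i_3(0)=-1$ by Step 1. Since $\gamma_2,\gamma_3<3$ and $\gamma_4<\gamma_3$, we have $i_3(\alpha)=1$.
\item If $\frac{31}{20}<s<\frac{18}{11}$, take $k=2$. Then $\sum_jN_{2j}(0)=2$. Since $\gamma_2,\gamma_3,\gamma_4\in(2,4)$ and $\gamma_5<2$, the sum is $3$ for large $\alpha$.
\item If $\mu_{n+1}<\mu\le\mu_n$ with $n\ge4$, take $k=n$. Then $i_n(0)=-1$ by Step 1. By \eqref{gam}, $\gamma_j^2<\frac12(n^2+3n+4)\le n^2$ for $j\le L$, so $i_n(\alpha)=1$.
\end{itemize}

\textbf{Step 3: existence for $s>s_*$.} Fix such a $k$ and a large $\alpha_1$. By homotopy invariance of the degree, for every small $r>0$ there are $\alpha\in[0,\alpha_1]$ and $\varphi\in\mathcal Y^k_\delta$ with $F_\alpha(\varphi)=\varphi$ and $\|\varphi\|=r$. The corresponding solution is invariant under a nontrivial rotation about the origin, so it could be radial only about the origin. It would then equal $u^\alpha$, which is impossible as $\varphi\neq0$.

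An equivalence between two of these solutions fixes the origin. Once we know whether it exchanges the components, its scaling factor is determined by $u_1(0)=0$. Orthogonal maps do not change $r$. So each equivalence class accounts for at most two values of $r$, and there are uncountably many classes. Letting $r\to0$ along a sequence for which $\alpha$ converges, we obtain a symmetry breaking point.

\textbf{Step 4: no symmetry breaking for $1<s\le s_*$.} Suppose that nonradial solutions $u^k$ converge to $u^\alpha$, $\alpha\ge0$, in the sense of the definition. Then $u^k\to u^\alpha$ in $C^2_{\rm loc}$. The origin is a nondegenerate maximum of $u_1^\alpha+u_2^\alpha$. After translations and scalings tending to the identity, and after decreasing $\delta$, we may therefore assume
$$\nabla(u_1^k+u_2^k)(0)=0,\qquad u^k(0)=(0,-\alpha_k),\qquad\alpha_k\to\alpha.$$
Then $\varphi_k=e^{u^k}-E^{\alpha_k}$ is a nonzero fixed point of $F_{\alpha_k}$, and $\varphi_k\to0$. By compactness, a subsequence of $\varphi_k/\|\varphi_k\|$ converges to a nonzero $\varphi=E^\alpha\mathcal G\varphi$. The sum of the components of $\mathcal G\varphi$ has zero gradient at the origin. By Proposition \ref{nondeg}, $\mathcal G\varphi=v\cdot\nabla u^\alpha$, and the nondegeneracy of the maximum forces $v=0$. This is a contradiction.
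\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The last assertion follows from Lemmas \ref{mono}, \ref{left} and \ref{blow}. Since $\Sigma_n$ is not compact, it contains a sequence along which $\mu\to-2+\frac2n$ or $\mu\to0$. Since it is connected, it contains a point over each $\mu\in(\mu_n,-2+\frac2n)$. It is invariant under $f\mapsto\hat f$, so by Lemma \ref{mono} we may take this solution to be monotone. Strict monotonicity in $\theta$ excludes any further symmetry, and the masses were computed after \eqref{sph}.
\end{proof}

In terms of $M=\frac2{2+\mu}$, the interval of Theorem \ref{B} is
\begin{equation}\label{range}
n<M<\frac{n^2+n+2}4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Take $m_0\ge7$ as in Proposition \ref{mass}. If a nonradial invariant solution exists and $m\geq m_0$, then $2m<M_1+M_2\le2M$, which means $\mu<-2+\frac2m$.

Conversely, let $M>m\ge7$ and choose $n=2^jm$ with $n<M\le2n$. Since $8n<n^2+n+2$ for $n\ge7$, \eqref{range} holds and Theorem \ref{B} provides the solution.
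\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The condition $\mu<-\frac32$ means $M>4$. The intervals \eqref{range} with $n\ge4$ cover $(4,\infty)$, and \eqref{range} holds for every integer $n\in[2\sqrt M,M)$. For large $M$ these include $n=\lceil M\rceil-1$, while Theorem \ref{Cthm} excludes all orders $m\ge M$.
\end{proof}

\appendix
\section{Appendix. The direction of the bifurcation at $\mu_n$}
The following fact agrees with the table in the appendix of \cite{bgg}, which covers $n\le30$.

\begin{lemma}\label{dir}
For every $n\ge3$, the nontrivial solutions of \eqref{sph} in $\mathcal X$ close to $(\mu_n,0)$ have $\mu>\mu_n$.
\end{lemma}
\begin{proof}
The functions $v=\frac12(f+\hat f)$ and $w=\frac12(f-\hat f)$ satisfy
$$-\Delta_{\Sp}v=2(e^v\cosh w-1),\qquad-\Delta_{\Sp}w=\lambda e^v\sinh w.$$
Let $\langle\cdot\rangle$ be the mean over $\Sp$ and normalize $\langle\Theta^2\rangle=1$. On the local branch $w=\e\Theta+o(\e)$. Since $\Delta_{\Sp}+2$ has no kernel in $\mathcal X$, we get $v=\e^2v_2+o(\e^2)$ with $-\Delta_{\Sp}v_2-2v_2=\Theta^2$. Testing the second equation with $\Theta$ gives
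$$\big(n(n+1)-\lambda\big)\langle w\Theta\rangle=\lambda\e^3\big(q+o(1)\big),\qquad q=\langle v_2\Theta^2\rangle+\tfrac16\langle\Theta^4\rangle.$$
So it suffices to prove $q>0$.

Write $\Theta^2=p(\zeta)(1+\cos2n\theta)$, where $p$ is the multiple of $(1-\zeta^2)^n$ with $\langle p\rangle=1$. Since $\langle p\zeta^2\rangle=\frac1{2n+3}$, the component of degree two of $p$ has mean square
$$b=5\Big\langle p\,\frac{3\zeta^2-1}2\Big\rangle^2=\frac{5n^2}{(2n+3)^2}\ge\frac59.$$
The function $\Theta^2$ has no component of degree one. Expanding in spherical harmonics we get $\langle v_2\Theta^2\rangle\ge-\frac12+\frac b4$ and $\langle\Theta^4\rangle=\frac32\langle p^2\rangle\ge\frac32(1+b)$. Hence $q\ge\frac b2-\frac14\ge\frac1{36}$.
\end{proof}

\end{document}
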